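\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

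\begin{document}
\title{Badly approximable pairs for Hecke orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Jarn\'ik's theorem for Hecke orbits on the hyperbolic plane and on the sphere. For an arbitrary infinite set of degrees, the pairs of points that are badly approximable at the pigeonhole rate have full Hausdorff dimension, and this persists under countable intersections. No logarithm is lost, and for sets of degrees without large gaps we show that the rate is optimal. The results cover isogenies of prime or prime power degree, the rotations of Lubotzky, Phillips and Sarnak, and the Clifford+$T$ gates.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns points of a surface $X$ that are badly approximated by the Hecke orbit of another point. We treat three cases together. In each of them a group $G$ acts on $X$ by isometries, and a set $\Gamma_q\subset G$ is given for every $q$ in a set $\cD\subset\N$ of \textit{degrees}.
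\begin{enumerate}
\item[(I)] $X=\HH$ is the hyperbolic plane, $G=\mathrm{PSL}_2(\R)$ and $\cD=\N$. The set $\Gamma_q$ consists of the maps given by primitive integer matrices of determinant $q$.
\item[(II)] $X=S^2$, $G=\mathrm{SO}(3)$ and $\cD$ is the set of odd numbers. The set $\Gamma_q$ consists of the rational rotations whose entries have least common denominator $q$.
\item[(III)] $X=S^2$, $G=\mathrm{SO}(3)\cong\mathrm{PU}(2)$ and $\cD=\{2^k:k\geq0\}$. The set $\Gamma_{2^k}$ consists of the Clifford+$T$ gates of minimal $T$-count $k$.
\end{enumerate}
In every case $\Gamma_1$ is a lattice in $G$, and $\Gamma_q$ is a union of $\psi(q):=q\prod_{p\mid q}(1+1/p)$ cosets $\Gamma_1\gamma$. For an infinite set $\cN\subset\cD$ we put
\[
V(q):=\sum_{q'\in\cN,\ q'\leq q}\psi(q'),\qquad
L_{\cN}(x,y):=\liminf_{q\in\cN,\ q\to\infty}V(q)^{1/2}\dist(\Gamma_qx,y),
\]
and we define the set of \textit{badly approximable pairs} by
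\begin{equation}\label{def:bad}
\Bad(\cN):=\{(x,y)\in X\times X: L_{\cN}(x,y)>0\}.
\end{equation}
The degrees up to $q$ produce $V(q)$ points on the surface $\Gamma_1\backslash X$, so $V(q)^{-1/2}$ is the pigeonhole rate.

Jarn\'ik \cite{Jarnik} proved that the badly approximable numbers have full Hausdorff dimension, and Schmidt \cite{Schmidt69} extended this to systems of linear forms. Many further versions are known; see \cite{KTV} for a general framework and \cite{KM} for rational points on spheres. These results rest on a strong separation property: the approximants of a given height that come near a small ball are confined to one point or one hyperplane. When the denominators are restricted to a sparse set, this property is no longer available at the critical scale. A well-known instance is Schmidt's problem \cite{Schmidt77} of finding $\alpha$ with $\inf_n n\Vert n^2\alpha\Vert>0$. There the method of Peres and Schlag \cite{PeSc} gives an answer only up to a logarithm \cite{Mo}.

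Hecke orbits lead to a problem of the same kind. Their distribution was studied in \cite{LPS,COU}, and Ghosh, Gorodnik and Nevo \cite{GGN13,GGN14,GGN18} built a general theory of Diophantine approximation by such orbits. For the powers of a prime, the exponent $1/2$ is known to be the right one for almost every pair; see \cite{GGN13,PaSa} for the sphere and \cite{JK} for $\HH$. In the setting of Ghosh, Gorodnik and Nevo, ergodicity shows that badly approximable points form a null set; see \cite[\S3.1]{BDGW}. Some special pairs are badly approximable for simple arithmetic reasons. For instance, in case (II), with $\cN$ the powers of a prime, this holds for two rational points in different orbits. However, we know of no analogue of Jarn\'ik's theorem for any of these orbits with a sparse set of degrees, such as the primes or the powers of a prime.

We prove such a theorem for every set of degrees. A subset of a manifold is called \textit{thick} if it meets every non-empty open set in a set of full Hausdorff dimension.

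\begin{theorem}\label{thm:main}
In any of the cases \textup{(I)--(III)}, let $\cN=\{q_1<q_2<\cdots\}\subset\cD$ be infinite.
\begin{enumerate}
\item[(i)] The set $\Bad(\cN)$ is thick in $X\times X$. So is the intersection of countably many such sets with the same $X$.
\item[(ii)] Suppose that $V(q_{i+1})/V(q_i)$ is bounded. Then for every $c>0$ and every compact $Y\subset X\times X$,
\[
\dim\{(x,y)\in Y: L_{\cN}(x,y)>c\}<4 .
\]
\end{enumerate}
\end{theorem}

Under the hypothesis of (ii), the set $\Bad(\cN)$ therefore has measure zero. Moreover, (i) becomes false if the rate $V(q)^{-1/2}$ is multiplied by any function tending to infinity.

We give two consequences. In both we discard the pairs with $y\in\bigcup_q\Gamma_qx$, which form a set of dimension $2$. In case (I), the set $\Gamma_qx$ parametrizes the elliptic curves related to $\CC/(\Z+x\Z)$ by a cyclic isogeny of degree $q$.

\begin{corollary}\label{cor:isogeny}
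There is a thick set of pairs $(x,y)\in\HH\times\HH$ for which
\[
\inf_{p\ \mathrm{prime}}\frac{p}{\sqrt{\log p}}\dist(\Gamma_px,y)>0
\quad\text{and}\quad
\inf_{k\geq0}\,p^{k/2}\dist(\Gamma_{p^k}x,y)>0\ \text{ for every prime }p.
\]
\end{corollary}

In case (III), the sphere is the space of pure states of one qubit.

\begin{corollary}\label{cor:gates}
Consider the pairs $(x,y)\in S^2\times S^2$ admitting a constant $C$ such that, for all $\varepsilon>0$, every Clifford+$T$ gate $\gamma$ with $\dist(\gamma x,y)\leq\varepsilon$ has $T$-count at least $2\log_2(1/\varepsilon)-C$. These pairs form a thick set of measure zero.
\end{corollary}

In conformal coordinates, the equation $y=\gamma x$ describes the graph of a holomorphic function. We deduce Theorem \ref{thm:main} from a statement about such graphs that involves no arithmetic. Let $\cG$ be a set of holomorphic functions on the unit disc, each of supremum norm $\Vert g\Vert\leq1/2$. Assume that
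\begin{equation}\label{jet}
\Vert h\Vert\leq C\big(|h(z)|+|h'(z)|\big)\qquad\text{for all }h=g-\tilde g,\ \ g,\tilde g\in\cG,\ \ |z|\leq1/2 .
\end{equation}
Put $U:=\{(z,w)\in\CC^2:|z|,|w|<1/10\}$.

\begin{theorem}\label{thm:graphs}
Let $0<\eta\leq1/2$ and $0<\kappa\leq1$. For $j\geq1$ let $\cF_j\subset\cG$ be finite, and write $\delta=2^{-j}$. Suppose that
\begin{equation}\label{hypA}
\#\{g\in\cF_j:|g(z)-w|\leq r,\ |g'(z)-a|\leq\tau\}\leq C(r/\delta)^2\tau^{\kappa}
\end{equation}
whenever $|z|\leq1/2$, $w,a\in\CC$ and $\delta^\eta\leq r\leq\tau\leq1$, and that
\begin{equation}\label{hypB}
\#\{(g,\tilde g)\in\cF_j^2:0<\Vert g-\tilde g\Vert\leq\theta\}\leq C\delta^{-4}\theta^{2+\kappa}\qquad(\delta\leq\theta\leq1).
\end{equation}
Let $\ell(z,w):=\liminf_{j\to\infty}2^j\min_{g\in\cF_j}|w-g(z)|$, where $\min\emptyset=\infty$.
\begin{enumerate}
\item[(i)] The set $\{\ell>0\}$ is thick in $U$. So is the intersection of countably many such sets with the same $\eta$ and $\kappa$.
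\item[(ii)] Suppose also that for all large $j$, all $(z,w)\in U$ and all $r\in[\delta^\eta,2\delta^\eta]$,
\begin{equation}\label{hypC}
\#\{g\in\cF_j:|g(z)-w|\leq r\}\geq C^{-1}(r/\delta)^2 .
\end{equation}
Then for each $c>0$ the set $\{\ell>c\}$ meets every compact subset of $U$ in a set of dimension less than $4$.
\end{enumerate}
\end{theorem}

\subsection*{Remarks}
\begin{enumerate}
\item For $\cN=\N$ in case (I), the condition in \eqref{def:bad} concerns the complex linear form $ax+b-cxy-dy$ in four unrestricted integers, and thickness follows from \cite{Schmidt69}. Theorem \ref{thm:main} allows an arbitrary restriction on $ad-bc$.
\item We do not need the full strength of the Ramanujan conjecture. A power saving in the norms of the Hecke operators is enough.
\item Hypothesis \eqref{hypA} concerns only scales above $\delta^\eta$, with $\eta$ as small as we like, and \eqref{hypB} is an upper bound on average. The conclusion concerns the scale $\delta$ itself.
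\end{enumerate}

The proof of Theorem \ref{thm:graphs} has two stages. The first produces a Cantor set along which every cube of side about $2^{-j}$ meets boundedly many graphs from $\cF_j$. The second removes thin neighbourhoods of these few graphs. Two-stage constructions of this kind are used for inhomogeneous approximation in \cite{ABV,DS}, and our bookkeeping follows \cite{BV}.

The difficulty lies in the first stage. We compare the densities of graphs at consecutive scales by $L^2$ orthogonality. This idea goes back to Roth \cite{Roth} and underlies the high--low method \cite{GSW,CPZ}. A global $L^2$ bound is of no use on a Cantor set of measure zero. We need the bound inside small cubes, and this requires that few pairs of graphs be nearly tangent there. We therefore run two estimates together. A weak bound for nearly tangent pairs gives sharp bounds for the density of graphs in narrow ranges of slopes. These give a sharp bound for pairs meeting at moderate angles, which restores the weak bound in most of the much smaller cubes. The errors are summable over the scales, and so no logarithm appears.

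\section{Preliminaries}\label{sec:prelim}

We identify $\CC^2$ with $\R^4$. A \textit{cube of level $n$} is a closed dyadic cube of side $2^{-n}$. The centre of a cube $Q$ is $\bp_Q=(z_Q,w_Q)$, and $tQ$ is the concentric cube dilated by $t$. Fix a cube $Q_0$ of level $n_0$.

\begin{definition}
A \textup{removal} of type $(m,n)$, where $n_0\leq m<n$, is a family $\cR$ of level $n$ subcubes of $Q_0$. Its \textup{density} $\lambda$ is the largest proportion of a level $m$ cube that is occupied by $\cR$. For $0<s<1$ its \textup{$s$-weight} is $\lambda2^{s(n-m)}$.
\end{definition}

Given countably many removals, a subcube of $Q_0$ \textit{survives} if it is not contained in a cube of any removal. Let $\cK_\infty$ be the intersection over $n$ of the unions of the surviving cubes of level $n$. The next lemma is a variant of the results of Badziahin and Velani \cite{BV} on generalized Cantor sets; see also \cite{BH,BHNS}.

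\begin{lemma}\label{lem:cantor}
Suppose that for each $n$ the $s$-weights of all removals of type $(\cdot,n)$ add up to at most $\varepsilon_s:=(1-2^{-s})/2$. Then $\dim\cK_\infty\geq4-s$.
\end{lemma}

\begin{proof}
We first show that $\cK_\infty\neq\emptyset$, even if the sums are only bounded by $2\varepsilon_s$. Let $\mu_n$ be the proportion of level $n$ subcubes of $Q_0$ that survive. If $\mu_i\geq2^{-s}\mu_{i-1}$ for $n_0<i<n$, then, summing over the removals of type $(m,n)$ for all $m$,
\[
\mu_n\geq\mu_{n-1}-\sum\lambda\mu_m\geq\mu_{n-1}\Big(1-\sum\lambda2^{s(n-m)}\Big)\geq2^{-s}\mu_{n-1}.
\]
So all $\mu_n$ are positive, and $\cK_\infty\ne\emptyset$ by compactness.

Now suppose that $\dim\cK_\infty<4-s$. Cover $\cK_\infty$ by small balls $E_i$ with $\sum(\operatorname{diam}E_i)^{4-s}$ as small as we wish. For each $i$ choose $n$ with $2^{-n-1}<\operatorname{diam}E_i\leq2^{-n}$, and add a removal of type $(n_0,n)$ consisting of the level $n$ cubes that meet $E_i$. Its $s$-weight is at most $3^42^{-(4-s)(n-n_0)}$. We may thus assume that the new weights add up to at most $\varepsilon_s$. The new limit set is non-empty, lies in $\cK_\infty$ and misses every $E_i$. This is a contradiction.
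\end{proof}

Next we state the standard arithmetic facts that we use. We refer to \cite{COU} for case (I), to \cite{LPS} for case (II), and to \cite{Sarnak,PaSa} for case (III).

\begin{theorem}\label{thm:facts}
The disjoint union $\Gamma:=\bigcup_{q\in\cD}\Gamma_q$ is a group with the following properties.
\begin{enumerate}
\item[(a)] For each prime $p\in\cD$, the group $\Gamma$ acts on a $(p+1)$-regular tree with a base vertex $o_p$. For $\gamma\in\Gamma_q$, the distance from $o_p$ to $\gamma o_p$ is the exponent of $p$ in $q$.
\item[(b)] On the functions of mean zero in $L^2(\Gamma_1\backslash G)$, the operator
\[
T_qF(u):=\psi(q)^{-1}\sum_{\gamma\in\Gamma_1\backslash\Gamma_q}F(\gamma u)
\]
has norm $O(q^{-1/5})$.
\end{enumerate}
\end{theorem}

The trees in (a) are the Bruhat--Tits trees. In (b) the norm is in fact $O(q^{-1/2+\varepsilon})$ in cases (II) and (III), by Deligne's theorem, and $O(q^{-1/4+\varepsilon})$ in case (I), by the Gelbart--Jacquet bound.

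\subsection{Notations and auxiliary results}

We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. Fix a left-invariant Riemannian metric $d_G$ on $G$, a compact set $\Omega\subset G$, and an infinite set $\cN\subset\cD$. In this subsection, implied constants may depend on these and on $\varepsilon>0$, whose value may change from line to line. For $j\geq1$ put
\[
N:=4^j,\qquad\cN_j:=\{q\in\cN:2^j\leq V(q)\leq4^j\},\qquad\Lambda_j:=\bigcup_{q\in\cN_j}\Gamma_q .
\]
Since $q\leq V(q)\ll q^2$ for $q\in\cN$, we have
\begin{equation}\label{sizes}
\sum_{q\in\cN_j}\psi(q)\leq N\qquad\text{and}\qquad N^{1/4}\ll q\leq N\quad(q\in\cN_j).
\end{equation}

\begin{lemma}\label{lem:balls}
Let $B\subset G$ be a ball of radius $\theta\leq1$ centred in $\Omega$. If $\theta\geq N^{-1/60}$, then $\#(\Lambda_j\cap B)\ll N\theta^3$. If $V(q_{i+1})/V(q_i)$ is bounded, $j$ is large and $\theta\geq N^{-1/70}$, then also $\#(\Lambda_j\cap B)\gg N\theta^3$.
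\end{lemma}

\begin{proof}
Let $B_0$ be the ball of radius $\theta/2$ about the identity. Let $B_1$ be concentric with $B$, of radius $2\theta$ or $\theta/2$. Apply Theorem \ref{thm:facts}(b) to the $\Gamma_1$-periodizations of the indicator functions of $B_0$ and $B_1$, whose $L^2$ norms are $O(\theta^{3/2})$. This gives
\[
\frac1{\vol B_0}\int_{B_0}\#\{\gamma\in\Gamma_q:\gamma u\in B_1\}\,du=\psi(q)\Big(\frac{\vol B_1}{\vol(\Gamma_1\backslash G)}+O(q^{-1/5})\Big).
\]
The left side is at least $\#(\Gamma_q\cap B)$ for the first choice of $B_1$, and at most $\#(\Gamma_q\cap B)$ for the second. Now sum over $q\in\cN_j$, noting that $q^{-1/5}\ll N^{-1/20}$. Under the additional hypothesis, $\sum_{q\in\cN_j}\psi(q)\gg N$ for large $j$.
\end{proof}

To count close pairs $\gamma,\gamma'$ we pass to the quotient $\gamma^{-1}\gamma'$ and count arithmetic points near the identity, in the manner of \cite{SX,Sarnak}.

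\begin{lemma}\label{lem:quotients}
Let $\sigma\in\Gamma_q^{-1}\Gamma_{q'}$. Then $\sigma\in\Gamma_{qq'/d^2}$ for some $d\in\N$, and at most $\psi(d)$ cosets $\Gamma_1\gamma\subset\Gamma_q$ satisfy $\gamma\sigma\in\Gamma_{q'}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:facts}(a), the coset $\Gamma_1\gamma$ is determined by the vertices $\gamma^{-1}o_p$. Let $a$, $a'$ and $b$ be the exponents of $p$ in $q$, in $q'$ and in the degree of $\sigma$. The vertex $\gamma^{-1}o_p$ is at distance $a$ from $o_p$ and at distance $a'$ from $\sigma o_p$. Hence it lies at distance $e_p:=(a+a'-b)/2$ from a prescribed vertex of the segment $[o_p,\sigma o_p]$. This leaves at most $\psi(p^{e_p})$ possibilities. Take $d=\prod p^{e_p}$.
\end{proof}

Let $C_1$ be a large constant and let $\theta>0$ satisfy $C_1\theta^2\leq1/2$. In cases (I) and (II) put
\[
W(m):=\#\{(t,e)\in\Z\times\{1,2,4\}:|t^2-em|\leq C_1\theta^2m\},
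\]
and in case (III) put $W(m):=1+\theta^2\sqrt m$. In all cases
\begin{equation}\label{W}
W(m)\ll1+\theta^2\sqrt m\qquad\text{and}\qquad W(m)\leq W(md^2)\quad(d\in\N).
\end{equation}

\begin{lemma}\label{lem:identity}
The number of $\sigma\in\Gamma_m$ with $0<d_G(\sigma,1)\leq\theta$ is zero unless $\theta\sqrt m\gg1$, and it is always $\ll m^\varepsilon\theta\sqrt m\,W(m)$.
\end{lemma}

\begin{proof}
In case (I), let $\sigma$ be given by an integer matrix $(a_{ik})$ of determinant $m$ and trace $t$, and put $u=a_{11}-a_{22}$. The integers $u,a_{12},a_{21}$ are $O(\theta\sqrt m)$ and are not all zero, and
\[
t^2-4m=u^2+4a_{12}a_{21}.
\]
So there are at most $W(m)$ values of $t$. Fix one. Each $u$ with $u^2\neq t^2-4m$ leaves $O(m^\varepsilon)$ choices of $(a_{12},a_{21})$. There are at most two other values of $u$, and each leaves $O(\theta\sqrt m)$ choices.

In case (II), $\sigma$ is conjugation by a primitive integer quaternion of norm $em$, with $e\in\{1,2,4\}$. If $t$ is its real part, then its imaginary part has norm $em-t^2$, which is positive and $O(\theta^2m)$. It remains to recall that a positive integer $D$ is a sum of three squares in $O(D^{1/2+\varepsilon})$ ways.

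In case (III), let $m=2^k$. The Clifford gates are given by the binary octahedral group. The $\Z[\sqrt2]$-span of this group is a ring of quaternions with coordinates in $\frac12\Z[\sqrt2]$. The gate $T$ is given by the element $1+(1+\mathbf i)/\sqrt2$ of this ring, which has norm $2+\sqrt2$. So $\sigma$ is given by a quaternion with coordinates $x_0,\dots,x_3\in\Z[\sqrt2]$ and norm $\xi=4(2+\sqrt2)^k$. Denoting Galois conjugation by a star, we have $\xi\xi^*=16m$ and $|x_i^*|\leq\sqrt{\xi^*}$ for all $i$. Moreover,
\[
|x_0|=\sqrt\xi\,(1+O(\theta^2)),\qquad |x_1|,|x_2|,|x_3|\ll\theta\sqrt\xi .
\]
Every non-zero $x\in\Z[\sqrt2]$ has $|xx^*|\geq1$. This shows that $\theta\sqrt m\gg1$. It also shows that an axis-parallel rectangle of area $S$ contains $O(1+S)$ points $(x,x^*)$. Hence there are $O(W(m))$ choices of $x_0$ and $O(\theta\sqrt m)$ choices of $x_1$. These determine $x_2^2+x_3^2$, and the divisor bound in $\Z[e^{\pi i/4}]$ leaves $O(m^\varepsilon)$ choices of $(x_2,x_3)$.
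\end{proof}

\begin{proposition}\label{prop:pairs}
For $N^{-1/2}\leq\theta\leq1$,
\[
\#\{(\gamma,\gamma')\in(\Lambda_j\cap\Omega)^2:0<d_G(\gamma,\gamma')\leq\theta\}\ll N^2\theta^{2+1/6}.
\]
\end{proposition}

\begin{proof}
We may assume that $j$ is large and, by Lemma \ref{lem:balls}, that $\theta\leq N^{-1/60}$. Consider the pairs whose degrees $q,q'$ lie in dyadic ranges $[H,2H)$ and $[H',2H')$. Let $M$ and $M'$ be the numbers of elements of $\cN_j$ in these ranges, and put $Z:=\theta\sqrt{HH'}$. By \eqref{sizes},
\begin{equation}\label{MM}
MM'\leq N^2/(HH')=N^2\theta^2Z^{-2}.
\end{equation}
Each coset $\Gamma_1\gamma$ has $O(1)$ elements in $\Omega$. By Lemmas \ref{lem:quotients} and \ref{lem:identity} we may assume $Z\gg1$. By the same lemmas and \eqref{W}, the number of pairs of degrees $q,q'$ is
\[
\ll N^\varepsilon\sum_{d^2\mid qq'}\psi(d)\frac Zd\,W(qq')\ll N^{\varepsilon}Z\,W(qq').
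\]
We claim that
\[
\sum_{q,q'}W(qq')\ll\min\big\{MM'(1+\theta Z),\ N^\varepsilon Z^3/\theta\big\}.
\]
The first bound is \eqref{W}. In case (III) it implies the second, because $M,M'\leq1$. In cases (I) and (II) there are $O(Z/\theta)$ possible pairs $(t,e)$. Each of them confines $qq'$ to $O(Z^2)$ values, and the divisor bound gives the claim.

Using \eqref{MM} and $1/\theta\leq N^2\theta^3$, we find that the two ranges contribute
\begin{align*}
&\ll N^\varepsilon\Big(MM'\theta Z^2+\min\{MM'Z,\ Z^4/\theta\}\Big)\\
&\leq N^{2+\varepsilon}\theta^2\Big(\theta+\min\{Z^{-1},\ \theta Z^4\}\Big)\ll N^{2+\varepsilon}\theta^{2+1/5}.
\end{align*}
There are $O(j^2)$ pairs of ranges. Since $\theta\leq N^{-1/60}$, the result follows for small enough $\varepsilon$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We begin with Theorem \ref{thm:graphs}. Fix a cube $Q_0\subset U$ of level $n_0$. All dyadic cubes below lie in $Q_0$. Note that $|z|<1/2$ on $3Q_0$. Set
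\begin{equation}\label{constants}
\alpha:=\frac{\eta\kappa}{40},\qquad A:=\Big\lceil\frac3\alpha\Big\rceil,\qquad\beta:=\frac{\alpha\kappa}5 .
\end{equation}
Then $A\alpha\leq4$ and $(A-2)\alpha\geq2.9$. Let $k_0$ be a large integer, and let $j_0$ be large in terms of $k_0$. Implied constants may depend on $C,\eta,\kappa$ and $Q_0$, but never on $k_0$ or $j$.

On $|z|\leq1/2$, Cauchy's estimates give $|g'|\leq1$ and $|g''|,|g'''|\ll1$ for $g\in\cG$. For $h=g-\tilde g$ they give $|h'|\leq2\Vert h\Vert$ and $|h''|,|h'''|\ll\Vert h\Vert$.

\begin{lemma}\label{lem:area}
Let $h=g-\tilde g\neq0$ with $g,\tilde g\in\cG$, and let $u>0$. Then the set $E=\{|z|\leq1/2:|h(z)|\leq u\}$ has area $O(u^2/\Vert h\Vert^2)$.
\end{lemma}

\begin{proof}
We may assume $u\leq\Vert h\Vert/(2C)$. Then $|h'|\gg\Vert h\Vert$ on $E$ by \eqref{jet}. Since $|h''|\ll\Vert h\Vert$, any two points of $E$ with the same image under $h$ are at distance $\gg1$. So $h$ is boundedly many-to-one on $E$, and $\int_E|h'|^2\ll u^2$.
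\end{proof}

Fix $j\geq j_0$, and put $\delta=2^{-j}$ and $\nu:=\lfloor\eta j\rfloor$. A level $n$ is \textit{active} if $\nu<n\leq j-k_0$. When a level $n$ is under discussion we write
\[
r:=2^{-n},\qquad K:=r/\delta=2^{j-n}.
\]
For $\nu\leq n\leq j-k_0$ we have $K\geq2^{k_0}$. Since $j_0$ is large, we also have $n_0\leq\nu$ and $r\leq K^{-\alpha}$, and $rK^\alpha$ is as small as we wish.

Let $\phi:\CC\to[0,1]$ be a smooth radial function that equals $1$ on $|u|\leq1$ and vanishes on $|u|\geq2$. Let $\cI_n$ be the set of pairs $(\tau,a)$, where $\tau\in[K^{-\alpha},1]$ is a power of $2$, $a\in\tau\Z[i]$ and $|a|\leq2$. Then $\cI_n\subset\cI_{n-1}$ and $\#\cI_n\ll K^{2\alpha}$. The density at scale $r$ of the graphs with slope near $a$ is measured by
\[
f_{n,\tau,a}(z,w):=K^{-2}\sum_{g\in\cF_j}\phi\Big(\frac{w-g(z)}r\Big)\phi\Big(\frac{g'(z)-a}\tau\Big).
\]
We put $D_{n,\tau,a}:=f_{n,\tau,a}-f_{n-1,\tau,a}$.

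Let $Q$ be a cube of side $r$. We say that $g\in\cF_j$ \textit{passes} $Q$ if $|g(z_Q)-w_Q|\leq10r$. An ordered pair $(g,\tilde g)$ of distinct elements of $\cF_j$ is \textit{$\theta$-close at $Q$} if
\[
g\text{ passes }Q,\qquad\Vert g-\tilde g\Vert\leq\theta,\qquad|g(z_Q)-\tilde g(z_Q)|\leq10\theta r .
\]
Let $P(Q,\theta)$ be the number of such pairs. It is non-decreasing in $\theta$.

\begin{definition}
A cube $Q$ of active level $n$ is \textup{defective} if
\begin{equation}\label{D1}
\sum_{(\tau,a)\in\cI_n}\int_{B(\bp_Q,2rK^\alpha)}|D_{n,\tau,a}|^2>r^4K^{-7\alpha},
\end{equation}
or if
\begin{equation}\label{D2}
P(Q,\theta)>K^4\theta^{2+\kappa/2}\quad\text{for some power of two }\theta\in[K^{-1},K^{-\alpha/2}].
\end{equation}
A cube of level $n\in[\nu,j-k_0]$ is \textup{clean} if it is not contained in a defective cube. A defective cube with a clean parent is called \textup{first defective}.
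\end{definition}

These notions depend on $j$. Every cube of level $\nu$ is clean.

\begin{lemma}\label{lem:regular}
Let $Q$ be a clean cube of level $n$, and let $\bp=(z,w)\in B_Q:=B(\bp_Q,rK^\alpha)$. Then
\begin{equation}\label{telescope}
|f_{n,\tau,a}(\bp)-f_{\nu,\tau,a}(\bp)|\leq\sum_{m=\nu+1}^n2^{-\alpha(j-m)}\ll K^{-\alpha}\qquad\text{for }(\tau,a)\in\cI_n.
\end{equation}
Moreover, for all $a\in\CC$ and $K^{-\alpha}\leq\tau\leq1$,
\begin{equation}\label{cells}
\#\{g\in\cF_j:|g(z)-w|\leq r,\ |g'(z)-a|\leq\tau\}\ll K^2\tau^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hypA} we have $f_{\nu,\tau,a}\ll\tau^\kappa$ for $(\tau,a)\in\cI_n$. So \eqref{telescope} gives $f_{n,\tau,a}(\bp)\ll\tau^\kappa$. Rounding $\tau$ up to a power of two and using boundedly many grid points $a$, we see that \eqref{telescope} implies \eqref{cells}, with a constant independent of $n$.

We prove \eqref{telescope} by induction, the case $n=\nu$ being trivial. Let $n>\nu$ and let $\hat Q$ be the parent of $Q$. As $K^\alpha$ is large, $B_{\hat Q}$ contains $B(\bp_Q,rK^\alpha+10r)$. It therefore suffices to show that $|D_{n,\tau,a}(\bp)|\leq K^{-\alpha}$.

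Apply \eqref{cells} to $\hat Q$ with $\tau=1$ and $a=0$. It shows that at each point of $B(\bp,r)$ only $O(K^2)$ functions $g$ contribute to $D_{n,\tau,a}$. Hence $|\nabla D_{n,\tau,a}|\ll r^{-1}+\tau^{-1}\ll r^{-1}$ on this ball. If $|D_{n,\tau,a}(\bp)|>K^{-\alpha}$, then $|D_{n,\tau,a}|>K^{-\alpha}/2$ on a ball about $\bp$ of radius $\asymp rK^{-\alpha}$. The left side of \eqref{D1} is then $\gg r^4K^{-6\alpha}$. For large $k_0$ this makes $Q$ defective, a contradiction.
\end{proof}

To each active level $n$ we attach an earlier level
\[
n^*:=\begin{cases}j-A(j-n)&\text{if this number exceeds }\nu,\\ n_0&\text{otherwise.}\end{cases}
\]
Write $r_*:=2^{-n^*}$, $K_*:=r_*/\delta$ and $\rho:=r/r_*=K/K_*\leq1/2$. In the first case $K_*=K^A$. In the second case $\rho\ll2^{-\eta j}$ and $A(j-n)\geq j/2$. So in both cases
\begin{equation}\label{depth}
\rho\ll K^{-\eta}\qquad\text{and}\qquad j-n^*\leq2A(j-n).
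\end{equation}
In the next three lemmas, $n$ is active and $Q_*$ is a cube of level $n^*$ that contains a clean cube of level $n-1$. Its centre is $(z_*,w_*)$.

\begin{lemma}\label{lem:ancestor}
The number of $g\in\cF_j$ that pass $Q_*$ is $O(K_*^2)$. For $K_*^{-1}\leq\theta\leq1$,
\begin{align}
P(Q_*,\theta)&\ll K_*^4\theta^{2+\kappa/2},\label{weak}\\
P(Q_*,\theta)&\ll K_*^4\theta^{2+\kappa}\qquad\text{if also }\theta\geq K^{-2}.\label{strong}
\end{align}
\end{lemma}

\begin{proof}
If $Q_*=Q_0$, then $K_*\asymp\delta^{-1}$ and $K_*^{-1}\geq\delta$. The claims follow from \eqref{hypA} with $r=\tau=1$ and from \eqref{hypB}.

Otherwise $K_*=K^A$. Let $\theta\in[K^{-2},1]$ be a power of two. Then $K':=\theta K_*\geq K^{A-2}\geq2K$. So the given clean cube lies in a clean cube $Q'\subset Q_*$ of side $\theta r_*$. Since $(K')^\alpha\geq K^{2.9}$, we have $\theta\geq(K')^{-\alpha}$, and the radius of $B_{Q'}$ is at least $r_*K^{0.9}$. Thus \eqref{cells} for $Q'$ gives
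\[
\#\{g\in\cF_j:|g(z_*)-w|\leq\theta r_*,\ |g'(z_*)-a|\leq\theta\}\ll K_*^2\theta^{2+\kappa}
\]
whenever $|w-w_*|\leq100r_*$ and $a\in\CC$. The case $\theta=1$ proves the first claim.

If $(g,\tilde g)$ is $\theta$-close at $Q_*$, then $|\tilde g(z_*)-g(z_*)|\leq10\theta r_*$ and $|\tilde g'(z_*)-g'(z_*)|\leq2\theta$. So each $g$ has $O(K_*^2\theta^{2+\kappa})$ partners $\tilde g$. This proves \eqref{strong}, and hence \eqref{weak} for $\theta\geq K^{-2}$. Finally, $K^{-2}\leq K_*^{-\alpha/2}$, and $Q_*$ has an active level and is not defective. So \eqref{weak} for smaller $\theta$ follows from the failure of \eqref{D2} for $Q_*$.
\end{proof}

\begin{lemma}\label{lem:variance}
For $(\tau,a)\in\cI_n$,
\[
\int_{2Q_*}|D_{n,\tau,a}|^2\ll r_*^4\,\tau^{-2}\big(K^{-2}+\rho^{\kappa/2}\big).
\]
\end{lemma}

\begin{proof}
Put $\Psi(u):=\phi(u)-\frac14\phi(u/2)$, so that
\[
D_{n,\tau,a}(z,w)=K^{-2}\sum_g\Psi\Big(\frac{w-g(z)}r\Big)\phi\Big(\frac{g'(z)-a}\tau\Big).
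\]
On $2Q_*$ only those $g$ that pass $Q_*$ contribute, and we restrict the sum to them. Let $\omega(z)\geq0$ be a smooth cutoff at scale $r_*$, equal to $1$ on the $z$-projection of $2Q_*$ and supported in that of $3Q_*$. We multiply the square of the restricted sum by $\omega(z)$ and integrate over $\CC^2$. This gives
\begin{equation}\label{expand}
\int_{2Q_*}|D_{n,\tau,a}|^2\leq K^{-4}r^2\sum_{g,\tilde g}I(g,\tilde g),\qquad I(g,\tilde g):=\int_{\CC}b(z)\,\Theta\Big(\frac{h(z)}r\Big),
\end{equation}
where the last integral is with respect to area, $h=g-\tilde g$, $\Theta=\Psi*\Psi$, and
\[
b(z)=\omega(z)\,\phi\Big(\frac{g'(z)-a}\tau\Big)\phi\Big(\frac{\tilde g'(z)-a}\tau\Big).
\]
The derivatives of $b$ of order at most two are $O((\tau r_*)^{-2})$. The function $\Theta$ is radial, is supported in $|u|\leq8$, and has integral zero. Its logarithmic potential therefore vanishes for $|u|\geq8$. Thus $\Theta=\Delta\Phi$ for a smooth function $\Phi$ supported in $|u|\leq8$.

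Trivially $|I(g,\tilde g)|\ll r_*^2$. Suppose that $g\neq\tilde g$ and $I(g,\tilde g)\neq0$, and put $\theta:=\max\{\Vert h\Vert,2\rho\}$. Then $|h|\leq8r$ somewhere on the support of $\omega$, so $|h(z_*)|\leq8r+5\Vert h\Vert r_*\leq10\theta r_*$. Hence the pair is $\theta$-close at $Q_*$. We claim that
\begin{equation}\label{decay}
|I(g,\tilde g)|\ll\tau^{-2}r_*^2(\rho/\theta)^4 .
\end{equation}
If $\Vert h\Vert\leq\max\{2\rho,18Cr\}$, then $\theta\ll\rho$, and the trivial bound suffices. Otherwise $\theta=\Vert h\Vert$, and \eqref{jet} gives $|h'|\asymp\theta$ wherever $|z|\le 1/2$ and $|h|<9r$. Since $h$ is holomorphic,
\[
\Delta\big(\Phi(h/r)\big)=r^{-2}|h'|^2\,\Theta(h/r).
\]
Integrating by parts twice on the open set $\{|z|<1/2,\ |h|<9r\}$, we get
\[
I(g,\tilde g)=r^2\int\Phi(h/r)\,\Delta\big(b\,|h'|^{-2}\big).
\]
The integrand is $O(\theta^{-2}(\tau r_*)^{-2})$. By Lemma \ref{lem:area} its support has area $O(r^2\theta^{-2})$. This proves \eqref{decay}.

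We now sum over the powers of two $\theta\in[2\rho,1]$ and use Lemma \ref{lem:ancestor}:
\begin{align*}
\sum_{g,\tilde g}|I(g,\tilde g)|&\ll\tau^{-2}r_*^2\Big(K_*^2+\sum_\theta(\rho/\theta)^4K_*^4\theta^{2+\kappa/2}\Big)\\
&\ll\tau^{-2}r_*^2\rho^{-2}\big(K^2+K^4\rho^{\kappa/2}\big).
\end{align*}
Inserting this into \eqref{expand} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:mean}
For $K^{-1}\leq\theta\leq1$ we have $\sum_QP(Q,\theta)\ll K_*^4\theta^{2+\kappa}$, where $Q$ runs over the level $n$ subcubes of $Q_*$.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is a power of two. Let $(g,\tilde g)$ be $\theta$-close at some $Q\subset Q_*$. Put $h=g-\tilde g$ and $\theta':=\max\{\Vert h\Vert,2\theta\rho\}$, so that $K_*^{-1}\leq\theta'\leq\theta$. We have
\[
|g(z_*)-w_*|\leq10r+2r_*\leq10r_*,\qquad|h(z_*)|\leq10\theta r+2\Vert h\Vert r_*\leq10\theta'r_* .
\]
So the pair is $\theta'$-close at $Q_*$.

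Next we count the cubes $Q\subset Q_*$ at which this pair is $\theta$-close. On the $z$-projection of such a cube we have $|h|\leq12\theta r$. By Lemma \ref{lem:area}, the number of possible projections is
\[
\ll\min\{\theta^2/\Vert h\Vert^2,\ \rho^{-2}\}\ll(\theta/\theta')^2.
\]
Above each projection, $g$ passes $O(1)$ cubes. We round $\theta'$ up to a power of two, and apply \eqref{strong} if $\theta'\geq K^{-2}$ and \eqref{weak} otherwise. The result is
\[
\sum_QP(Q,\theta)\ll\sum_{\theta'}(\theta/\theta')^2P(Q_*,\theta')\ll K_*^4\theta^2\big(\theta^\kappa+K^{-\kappa}\big)\ll K_*^4\theta^{2+\kappa}.\qedhere
\]
\end{proof}

The last two lemmas combine to give the estimate on which the construction rests.

\begin{proposition}\label{prop:key}
Let $k_0$ be large and let $n$ be active. In every cube of level $n^*$, the first defective cubes of level $n$ occupy a proportion at most $K^{-\beta}=2^{-\beta(j-n)}$.
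\end{proposition}

\begin{proof}
Let $Q_*$ have level $n^*$. We may assume that it contains a clean cube of level $n-1$. It has $\rho^{-4}$ subcubes $Q$ of level $n$. By Lemma \ref{lem:variance}, \eqref{depth} and \eqref{constants},
\[
\sum_{(\tau,a)\in\cI_n}\int_{2Q_*}|D_{n,\tau,a}|^2\ll r_*^4K^{4\alpha-\eta\kappa/2}=r_*^4K^{-16\alpha}.
\]
The balls $B(\bp_Q,2rK^\alpha)$ lie in $2Q_*$ by \eqref{depth}, and they overlap at most $O(K^{4\alpha})$ times. So $O(\rho^{-4}K^{-5\alpha})$ of the cubes $Q$ satisfy \eqref{D1}.

By Lemma \ref{lem:mean}, a given $\theta$ occurs in \eqref{D2} for $O(\rho^{-4}\theta^{\kappa/2})$ cubes. Summing over the powers of two $\theta\leq K^{-\alpha/2}$ gives $O(\rho^{-4}K^{-\alpha\kappa/4})$ cubes. Both exponents $5\alpha$ and $\alpha\kappa/4$ exceed $\beta$, and $K\geq2^{k_0}$. So the implied constants are absorbed when $k_0$ is large.
\end{proof}

\subsection{The Cantor set}

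We prove Theorem \ref{thm:graphs}(i). Fix $0<s\leq\beta/(4A)$ and $\varepsilon>0$. We make two kinds of removals for every $j\geq j_0$.

First, for each active level $n$, we remove the first defective cubes of level $n$. We regard this as a removal of type $(n^*,n)$. By Proposition \ref{prop:key} and \eqref{depth}, its $s$-weight is at most $2^{-\beta(j-n)/2}$. For fixed $n$, the sum of these weights over $j$ is at most $\sum_{k\geq k_0}2^{-\beta k/2}$. We fix $k_0$ so large that this is less than $\varepsilon/2$.

Second, let $t$ be a large integer. In each clean cube $Q$ of level $j-k_0$, we remove the subcubes of level $j+t$ that contain a point with $|w-g(z)|\leq2^{-j-t}$ for some $g\in\cF_j$. By \eqref{cells}, only $O(4^{k_0})$ functions $g$ are involved for a given $Q$. Each of them accounts for $O(4^{k_0+t})$ of the $16^{k_0+t}$ subcubes. So we have a removal of type $(j-k_0,j+t)$ with density $O(4^{-t})$ and $s$-weight $O(4^{-t}2^{s(k_0+t)})$. We fix $t$ so large that this is less than $\varepsilon/2$. Each level carries at most one removal of the second kind.

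The $s$-weights at each level now add up to less than $\varepsilon$. A surviving cube of level $j+t$ lies in no first defective cube, so its ancestor of level $j-k_0$ is clean. Hence
\[
|w-g(z)|>2^{-t}2^{-j}\qquad\text{for all }(z,w)\in\cK_\infty,\ j\geq j_0,\ g\in\cF_j .
\]
Thus $\cK_\infty\subset\{\ell>0\}\cap Q_0$. With $\varepsilon=\varepsilon_s$, Lemma \ref{lem:cantor} gives $\dim\cK_\infty\geq4-s$.

Given countably many sequences $(\cF_j)$ with the same $\eta$ and $\kappa$, we carry out the construction for the $i$-th one with $\varepsilon=2^{-i}\varepsilon_s$. We then apply Lemma \ref{lem:cantor} to all the removals together. Since $s$ is arbitrarily small and $Q_0\subset U$ is arbitrary, part (i) follows.\qed

\subsection{The upper bound}

We prove Theorem \ref{thm:graphs}(ii). It suffices to work in $Q_0$. We ignore the boundaries of dyadic cubes, which have dimension $3$, and we normalize Lebesgue measure so that $Q_0$ has measure one.

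Say that $j\geq j_0$ is \textit{spoiled} at $\bp$ if the cube of level $j-k_0$ containing $\bp$ is not clean for $j$. For $J\geq j_0$, let $S_J$ be the set of points at which at least $J/2$ of the integers in $(J,2J]$ are spoiled. It is a union of cubes of level $2J$.

\begin{lemma}\label{lem:spoiled}
If $k_0$ is large, then $S_J$ has measure at most $2^{-\beta J/(8A)}$.
\end{lemma}

\begin{proof}
Let $\bp\in S_J$, and let $j_1$ be the largest spoiled integer in $(J,2J]$. Given $j_i$, let $n_i$ be the level of the first defective cube for $j_i$ that contains $\bp$. Let $j_{i+1}$ be the largest spoiled integer in $(J,n_i^*]$, and stop if there is none. The intervals $(n_i^*,j_i]$ are disjoint and cover all the spoiled integers in $(J,2J]$. By \eqref{depth}, it follows that $\sum_i(j_i-n_i)\geq J/(4A)$.

Fix the sequence $j_1>n_1>j_2>n_2>\cdots$. For each $i$, consider the condition that a point lies in a first defective cube of level $n_i$ for $j_i$. The conditions with indices greater than $i$ depend only on the cube of level $n_i^*$ containing the point. By repeated use of Proposition \ref{prop:key}, the points satisfying all the conditions have measure at most
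\[
\prod_i2^{-\beta(j_i-n_i)}\leq2^{-\beta J/(4A)}.
\]
Since $j_i-n_i\geq k_0$, the sequence is a subset of $\{1,\dots,2J\}$ with at most $4J/k_0$ elements. For large $k_0$ there are at most $2^{\beta J/(8A)}$ such subsets.
\end{proof}

By \eqref{hypC}, we have $f_{\nu,1,0}\geq1/C$ on $U$ for large $j$. Fix $k_0$ so large that Lemma \ref{lem:spoiled} holds and the sum in \eqref{telescope} is less than $1/C$. Fix $t\in\N$ with $3\cdot2^{-t}\leq c$, and put $T:=k_0+t+3$.

Call a cube $R$ of level $j-k_0-3$ \textit{marked} if it meets the graph of some $g\in\cF_j$. In each marked cube we choose one subcube of level $j+t$ that meets such a graph, and call it the \textit{trap}. The trap occupies a proportion $16^{-T}$ of $R$, and $|w-g(z)|\leq c2^{-j}$ on it.

If $R$ contains a clean cube $Q$ of level $j-k_0$, then $R$ is marked. Indeed, $\bp_R\in B_Q$, so $f_{j-k_0,1,0}(\bp_R)>0$ by \eqref{telescope}. Hence $|g(z_R)-w_R|\leq2\cdot2^{k_0-j}$ for some $g\in\cF_j$, and then $(z_R,g(z_R))\in R$.

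The set $\{\ell>c\}\cap Q_0$ is contained in the union over $J_0\geq j_0$ of the sets
\[
E(J_0):=\{(z,w)\in Q_0:|w-g(z)|>c2^{-j}\text{ for all }j>J_0,\ g\in\cF_j\}.
\]
Let $J\geq J_0$. A point of $E(J_0)\setminus S_J$ lies in no trap with $j\in(J,2J]$, but it lies in a marked cube for at least $J/2$ such $j$. At least $J/(2T)$ of these $j$ belong to one residue class modulo $T$.

Fix a residue class. For each $j\in(J,2J]$ in it, let $\chi_j$ equal $0$ on the traps, $(1-16^{-T})^{-1}$ on the rest of the marked cubes, and $1$ elsewhere. The function $\chi_j$ has mean one on each cube of level $j-k_0-3$, and the earlier functions in the class are constant on such cubes. Therefore $\prod_j\chi_j$ has integral one. By Markov's inequality, $E(J_0)\setminus S_J$ is covered by cubes of level $2J+t$ of total measure at most $T(1-16^{-T})^{J/(2T)}$.

Together with Lemma \ref{lem:spoiled}, this shows that for all large $J$ the set $E(J_0)$ is covered by at most $2^{(8-\zeta)J}$ cubes of level $2J+t$. Here $\zeta\in(0,1)$ does not depend on $J_0$. Hence $\dim E(J_0)\leq4-\zeta/2$ for every $J_0$, which proves part (ii).\qed

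\subsection{Completing the proof of Theorem \ref{thm:main}}

Use the disc model of $\HH$, or a stereographic coordinate on $S^2$, so that $G$ acts by M\"obius maps. Given $(x_0,y_0)\in X\times X$, choose $u,v\in G$ with $u(0)=x_0$ and $v(0)=y_0$. Parametrize a neighbourhood of $(x_0,y_0)$ by
\[
x=u(z/10),\qquad y=v(w),\qquad(z,w)\in U .
\]
For $\gamma\in G$ put $g_\gamma(z):=v^{-1}\gamma u(z/10)$, and define
\[
\Omega:=\{\gamma\in G:|g_\gamma(0)|\leq1/4\},\quad\cG:=\{g_\gamma:\gamma\in\Omega\},\quad\cF_j:=\{g_\gamma:\gamma\in\Lambda_j\cap\Omega\}.
\]
The set $\Omega$ is compact. A point at distance $d$ from the origin has modulus $\tanh(d/2)$ in $\HH$ and $\tan(d/2)$ in $S^2$. So the triangle inequality shows that every $g\in\cG$ is holomorphic on the unit disc with $\Vert g\Vert\leq1/2$. It also shows that $\gamma\in\Omega$ whenever $|g_\gamma(z)-w|\leq1/10$ for some $(z,w)\in U$. Thus, on $U$,
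\begin{equation}\label{compare}
\dist(\gamma x,y)\asymp|w-g_\gamma(z)|\quad(\gamma\in\Omega),\qquad\dist(\gamma x,y)\gg1\quad(\gamma\notin\Omega).
\end{equation}

We check the hypotheses of Theorem \ref{thm:graphs} with $\eta=1/40$ and $\kappa=1/6$. Recall that $N=\delta^{-2}$, so that $\delta^\eta=N^{-1/80}$.

The group $G$ acts simply transitively on the unit tangent bundle of $X$. Hence $\gamma\mapsto(g_\gamma(z),g_\gamma'(z))$ is an injective immersion near $\Omega$, depending smoothly on $z$. By compactness,
\begin{equation}\label{bilip}
d_G(\gamma,\tilde\gamma)\asymp\Vert g_\gamma-g_{\tilde\gamma}\Vert\asymp|g_\gamma(z)-g_{\tilde\gamma}(z)|+|g'_\gamma(z)-g'_{\tilde\gamma}(z)|
\end{equation}
for $\gamma,\tilde\gamma\in\Omega$ and $|z|\leq1/2$. This gives \eqref{jet}. With Proposition \ref{prop:pairs} and Lemma \ref{lem:balls} it also gives \eqref{hypB}.

Since $\gamma$ is an isometry,
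\[
|g_\gamma'(z)|=\frac1{10}\cdot\frac{1\pm|g_\gamma(z)|^2}{1\pm|z/10|^2},
\]
with the upper signs on $S^2$ and the lower signs on $\HH$. So the conditions in \eqref{hypA} place $g_\gamma'(z)$ within $O(r)$ of a circular arc of length $O(\tau)$. By \eqref{bilip}, the corresponding $\gamma\in\Omega$ are covered by $O(\tau/r)$ balls of radius $r$. By Lemma \ref{lem:balls}, these contain $O(Nr^2\tau)$ elements of $\Lambda_j$. This proves \eqref{hypA}.

Every large $q\in\cN$ lies in $\cN_j$ for the $j$ with $4^{j-1}<V(q)\leq4^j$. So by \eqref{compare}, $\ell(z,w)>0$ implies $L_{\cN}(x,y)>0$. The chart and the exponents $\eta,\kappa$ depend neither on $\cN$ nor, when $X=S^2$, on the choice between (II) and (III). Therefore Theorem \ref{thm:graphs}(i) gives Theorem \ref{thm:main}(i).

Now assume that $V(q_{i+1})/V(q_i)$ is bounded. For $(z,w)\in U$, the set $\{\gamma:g_\gamma(z)=w\}$ is a circle in $\Omega$ of diameter $\gg1$. So for small $r$, the set $\{\gamma\in\Omega:|g_\gamma(z)-w|\leq r\}$ contains $\gg1/r$ disjoint balls of radius $\asymp r$. The lower bound in Lemma \ref{lem:balls} now gives \eqref{hypC}.

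If $L_{\cN}(x,y)>c$, then $\dist(\gamma x,y)>c2^{-j}$ for all large $j$ and all $\gamma\in\Lambda_j$. So $\ell(z,w)\gg c$ by \eqref{compare}. By Theorem \ref{thm:graphs}(ii), the set $\{L_{\cN}>c\}$ has dimension less than $4$ in a neighbourhood of $(x_0,y_0)$. Finitely many such neighbourhoods cover $Y$, and Theorem \ref{thm:main}(ii) follows.\qed

\section{Final Remark}

The cancellation in Lemma \ref{lem:variance} comes from graphs that cross at different slopes. Our proof therefore needs both $x$ and $y$ to vary, and it says nothing about a prescribed starting point. We leave the following question open.

\begin{problem}
Is $\{y\in X:(x,y)\in\Bad(\cN)\}$ thick for almost every $x\in X$?
\end{problem}

This is a form of Dvoretzky's covering problem. For dilates of rapidly growing sequences on the circle, non-covering for almost every dilation is proved in \cite{HSSZ}.

One may also approximate elements of $G$ itself. The sets to be avoided are then balls, so there are no slopes to exploit, just as in Schmidt's problem on $\Vert n^2\alpha\Vert$.

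\begin{problem}
Is the set of $u\in G$ with $\liminf_{q\in\cN}V(q)^{1/3}d_G(\Gamma_q,u)>0$ thick in $G$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABV} J.~An, V.~Beresnevich and S.~Velani, Badly approximable points on planar curves and winning, \textit{Adv. Math.} 324 (2018), 148--202.

\bibitem{BH} D.~Badziahin and S.~Harrap, Cantor-winning sets and their applications, \textit{Adv. Math.} 318 (2017), 627--677.

\bibitem{BHNS} D.~Badziahin, S.~Harrap, E.~Nesharim and D.~Simmons, Schmidt games and Cantor winning sets, \textit{Ergodic Theory Dynam. Systems} 45 (2025), 71--110.

\bibitem{BV} D.~Badziahin and S.~Velani, Multiplicatively badly approximable numbers and generalised Cantor sets, \textit{Adv. Math.} 228 (2011), 2766--2796.

\bibitem{BDGW} V.~Beresnevich, S.~Datta, A.~Ghosh and B.~Ward, Bad is null, arXiv:2307.10109.

\bibitem{COU} L.~Clozel, H.~Oh and E.~Ullmo, Hecke operators and equidistribution of Hecke points, \textit{Invent. Math.} 144 (2001), 327--351.

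\bibitem{CPZ} A.~Cohen, C.~Pohoata and D.~Zakharov, A new upper bound for the Heilbronn triangle problem, arXiv:2305.18253.

\bibitem{DS} S.~Datta and L.~Shao, Winning of inhomogeneous bad for curves, arXiv preprint, 2023.

\bibitem{GGN13} A.~Ghosh, A.~Gorodnik and A.~Nevo, Diophantine approximation and automorphic spectrum, \textit{Int. Math. Res. Not.} (2013); arXiv:1007.0593.

\bibitem{GGN14} A.~Ghosh, A.~Gorodnik and A.~Nevo, Metric Diophantine approximation on homogeneous varieties, \textit{Compos. Math.} 150 (2014); arXiv:1205.4426.

\bibitem{GGN18} A.~Ghosh, A.~Gorodnik and A.~Nevo, Best possible rates of distribution of dense lattice orbits in homogeneous spaces, \textit{J. Reine Angew. Math.} 745 (2018); arXiv:1407.2824.

\bibitem{GSW} L.~Guth, N.~Solomon and H.~Wang, Incidence estimates for well spaced tubes, \textit{Geom. Funct. Anal.} 29 (2019), 1844--1863.

\bibitem{HSSZ} M.~Hauke, A.~Shubin, E.~Stefanescu and A.~Zafeiropoulos, Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections, arXiv:2604.02005.

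\bibitem{JK} S.~Jana and A.~Kamber, Optimal Diophantine exponents for $\mathrm{SL}(n)$, arXiv:2211.05106.

\bibitem{Jarnik} V.~Jarn\'ik, Zur metrischen Theorie der diophantischen Approximationen, \textit{Prace Mat.-Fiz.} 36 (1928--29), 91--106.

\bibitem{KM} D.~Kleinbock and K.~Merrill, Rational approximation on spheres, \textit{Israel J. Math.} 209 (2015), 293--322.

\bibitem{KTV} S.~Kristensen, R.~Thorn and S.~Velani, Diophantine approximation and badly approximable sets, \textit{Adv. Math.} 203 (2006), 132--169.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, Hecke operators and distributing points on the sphere I, II, \textit{Comm. Pure Appl. Math.} 39 (1986), S149--S186, and 40 (1987), 401--420.

\bibitem{Mo} N.~Moshchevitin, On small fractional parts of polynomials, \textit{J. Number Theory} 129 (2009), 349--357.

\bibitem{PaSa} O.~Parzanchevski and P.~Sarnak, Super-Golden-Gates for $PU(2)$, \textit{Adv. Math.} 327 (2018), 869--901.

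\bibitem{PeSc} Y.~Peres and W.~Schlag, Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation, \textit{Bull. Lond. Math. Soc.} 42 (2010), 295--300.

\bibitem{Roth} K.~F.~Roth, On a problem of Heilbronn, II, \textit{Proc. London Math. Soc.} (3) 25 (1972), 193--212.

\bibitem{Sarnak} P.~Sarnak, Letter to S.~Aaronson and A.~Pollington on the Solovay--Kitaev theorem and golden gates, 2015.

\bibitem{SX} P.~Sarnak and X.~Xue, Bounds for multiplicities of automorphic representations, \textit{Duke Math. J.} 64 (1991), 207--227.

\bibitem{Schmidt69} W.~M.~Schmidt, Badly approximable systems of linear forms, \textit{J. Number Theory} 1 (1969), 139--154.

\bibitem{Schmidt77} W.~M.~Schmidt, \textit{Small fractional parts of polynomials}, CBMS Regional Conference Series in Mathematics 32, Amer. Math. Soc., 1977.

\end{thebibliography}
\end{document}
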